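\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kb}{\bar{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}

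\title{Intersections of two quadrics:\\ a short proof of Wittenberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a number field and $X\subset\P^n_k$ a smooth intersection of two quadrics. One says that $X$ satisfies the Hasse principle if it has a rational point as soon as it has a point over every completion of~$k$. This is expected to hold whenever $n\geq5$. For $n=4$, that is, for del Pezzo surfaces of degree~$4$, there are counterexamples~\cite{BSD75}. A conjecture of Colliot-Th\'el\`ene and Sansuc attributes them all to the Brauer--Manin obstruction, and so predicts the Hasse principle when $\Br(X)/\Br(k)=0$.

After early results over $\Q$ by Mordell and by Swinnerton-Dyer, the Hasse principle was proved for $n\geq8$ by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer~\cite{CSS87} in 1987, for $n=7$ by Heath-Brown~\cite{HB} in 2018, and for $n=6$ in a recent preprint of Wei~\cite{Wei}. For $n=5$ the general results remain conditional. The first of them is due to Wittenberg~\cite{Wit}, and rests on Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups of elliptic curves. We use these conjectures in the following form.
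\begin{itemize}
\item[(H)] If $p_1,\dots,p_r\in\Z[m]$ are irreducible, have positive leading coefficients, and no prime divides all the values of their product, then $p_1(m),\dots,p_r(m)$ are simultaneously prime for infinitely many positive integers~$m$.
\item[($\Sha_k$)] For every elliptic curve $E$ over $k$, the $2$-primary part of $\Sha(E)$ is finite.
\end{itemize}
Our purpose is to give a short proof of the two main results of~\cite{Wit}, in slightly stronger form.

\begin{theorem}\label{thmA}
Assume \textup{(H)} and $(\Sha_k)$. For $n\geq5$, every smooth intersection of two quadrics in $\P^n_k$ satisfies the Hasse principle.
\end{theorem}

The pencil of quadrics through a del Pezzo surface of degree $4$ has five singular members over an algebraic closure $\kb$. They are permuted by $\Gamma=\Gal(\kb/k)$.

\begin{theorem}\label{thmB}
Assume \textup{(H)}, and $(\Sha_K)$ for all finite extensions $K/k$. A del Pezzo surface $X$ of degree $4$ over $k$ satisfies the Hasse principle in each of the following cases:
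\begin{itemize}
\item[\textup{(i)}] $\Gamma$ fixes one of the singular quadrics and $\Br(X)/\Br(k)=0$;
\item[\textup{(ii)}] $\Gamma$ fixes one of the singular quadrics and is transitive on the other four;
\item[\textup{(iii)}] $\Gamma$ is $2$-transitive on the five singular quadrics.
\end{itemize}
\end{theorem}

Theorem~\ref{thmA} is \cite[Th\'eor\`eme~3.3]{Wit}, except that finiteness is now needed over $k$ only. Theorem~\ref{thmB} contains \cite[Th\'eor\`eme~3.2]{Wit} and all five cases of its refinement \cite[Th\'eor\`eme~3.36]{Wit}.

Wittenberg's proof develops, for general semistable pencils of curves of genus $1$, the method of Swinnerton-Dyer \cite{SD95,CSS98} in its variant for $2$-isogenies \cite{BeSD,CT01}. It also needs a fibration theorem over $\P^n$ with Brauer--Manin conditions, a specialisation argument, and a long verification of a ``condition~(D)''. A different route was found by Morgan and Skorobogatov~\cite{MS}. They reach the conclusion of Theorem~\ref{thmA} without (H), but assume finiteness for Jacobians of curves of genus $2$ over all finite extensions of~$k$. Their proof goes through Kummer surfaces, the fibration theorem for zero-cycles, and the variation of the Cassels--Tate pairing under twisting. We use none of these results. The arithmetic below consists of reciprocity, Chebotarev's theorem and the classical descent by $2$-isogeny.

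\medskip
Here is the idea. Suppose that the pencil of a del Pezzo surface $X$ contains a cone defined over~$k$. Swinnerton-Dyer \cite[\S6]{BeSD} observed that the hyperplanes through the vertex which are tangent to a second quadric of the pencil cut out curves of genus $1$ whose Jacobians have a rational point of order~$2$. Wittenberg works with this whole three-dimensional family. We \emph{fix} the second quadric, and choose it so that it contains a line over every completion of~$k$. The parameter space becomes a quadric surface $Q$, and the Jacobians take the form $y^2=x(x^2+bx+ac)$ with $a,b,c$ quadratic forms on~$Q$. The singular fibres lie above three curves, each of which has a single role.
\begin{itemize}
\item The curve $a=0$ is the only one that can obstruct local solubility. The product formula for one conic disposes of it.
\item Above $c=0$ the fibres are generically irreducible. Primes of this type kill one of the two Selmer groups outright. This curve has codimension $2$ in Wittenberg's parameter space and is deleted from it.
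\item The curve $b^2=4ac$ consists of eight conjugate lines. Primes of this type are written down explicitly, and cut down the other Selmer group.
\end{itemize}
The choice of the second quadric is Serre's argument for pencils of Severi--Brauer varieties \cite[\S4]{CSD}, which Creutz and Viray~\cite{CV} applied to the same lines in order to find quadratic points. The shrinking of Selmer groups by auxiliary primes goes back to~\cite{SD95}; our arrangement of it is close to \cite[Chapitre~2]{Wit} and to Harpaz's use of partial adelic points~\cite{Har}. The passage to higher dimension follows the plan of \cite[\S3.5]{Wit}.

Section~\ref{secdp} treats del Pezzo surfaces and Section~\ref{secpn} deduces Theorem~\ref{thmA}. The appendix collects two standard lemmas, on (H) and on $2$-isogenies.

\paragraph{Conventions.}
Intersections of two quadrics have codimension $2$. (Otherwise they are quadrics or contain a rational hyperplane, and Theorem~\ref{thmA} follows from the Hasse--Minkowski theorem.) For a finite place $v$ we write $\cO_v$ and $\F_v$ for the ring of integers and the residue field of $k_v$. For a finite set $T$ of places containing the archimedean ones, $\cO_T$ is the ring of $T$-integers and $U_T\subset k^*/k^{*2}$ is the finite group of classes with even valuation outside~$T$. The Hilbert symbol is $(\cdot,\cdot)_v$. The polar form of a quadratic form $q$ is written $q(z,z')$, with $q(z,z)=q(z)$.

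We use the implicit function theorem in two ways: a smooth morphism is open on $k_v$-points, and the $k_v$-points of a smooth geometrically integral variety are Zariski dense if there is one. We use Hilbert's irreducibility theorem in two forms: a Hilbert subset of $k$ meets every progression $y+M\Z$ with $y\in k$ and $M\geq 1$ \cite[Ch.~9]{Lang}, and a Hilbert subset of $\P^n(k)$ is dense in $\prod_{v\in T}\P^n(k_v)$ for every finite set $T$~\cite{Eke}.

\section{Del Pezzo surfaces of degree 4}\label{secdp}

\subsection{Notation and statement of the result}

Let $X$ be a del Pezzo surface of degree $4$ whose pencil contains a singular quadric defined over~$k$. This quadric has rank $4$ and its vertex is not on $X$. Hence $X$ has equations
\[
q_0(z)=0,\qquad q_1(z)=w^2,
\]
where $z$ lies in a space of dimension $4$ on which $q_0$ is nondegenerate. We scale $q_0$ so that at each real place its signature is $(r,4-r)$ with $r\leq2$.

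Define an endomorphism $\theta$ by $q_1(z,z')=q_0(\theta z,z')$. Its characteristic polynomial $f$ is separable because $X$ is smooth, so we may identify the space with $L=k[\theta]=k[s]/(f)$. Let $N$ be the norm of $L/k$ and $\lambda\colon L\to k$ the coefficient of $\theta^3$. The pairing $\lambda(zz')$ has determinant $1$ in the basis $1,\theta,\theta^2,\theta^3$. Thus, as in~\cite{Sko}, there is $\delta\in L^*$ with
\[
q_0(z)=\lambda(\delta z^2),\qquad q_1(z)=\lambda(\delta\theta z^2).
\]
The form $\Phi_s=sq_0(z)-q_1(z)+w^2$ has determinant $N(\delta)f(s)$. Put $\eps=N(\delta)\delta$, and note that $N(\eps)=N(\delta)$ modulo squares.

Let $f=\prod_{j\in\cJ}f_j$ be the factorisation into monic irreducible polynomials, and $L=\prod_j L_j$ the corresponding decomposition. For $J\subset\cJ$, put $L_J=\prod_{j\in J}L_j$ and let $N_J$ be the norm of the component in $L_J$. Consider the condition
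\begin{itemize}
\item[(B)] \emph{if $N_J(\eps)$ is a square, then $\eps$ is a square in $L_J$ or in $L_{\cJ\setminus J}$.}
\end{itemize}
It holds trivially when $f$ is irreducible, which is the only case needed for Theorem~\ref{thmA}.

\begin{theorem}\label{thmC}
Assume \textup{(H)}, $(\Sha_k)$ and \textup{(B)}. If $X(k_v)\neq\varnothing$ for all $v$, then $X(k)\neq\varnothing$.
\end{theorem}

Fix a finite set $S_0$ of places, containing the archimedean and dyadic ones, such that for $v\notin S_0$ the polynomial $f$ is integral with unit discriminant and $\delta\in\cO_v[\theta]^*$. By the Lang--Weil estimates we may also arrange, for $v\notin S_0$, that $|\F_v|>16$, that $X$ has an $\F_v$-point with $w\neq0$, and that any binary quartic over $\F_v$ which is not a square over $\overline{\F}_v$ takes a nonzero square value.

For a nonzero $h\in L$, or $h\in L\otimes F$ with $F$ an extension of $k$, let $\Pi_h$ be the hyperplane $\lambda(\delta hz)=0$ and $D_h$ the section of $X$ by the same equation. Let $G_h$ be the polynomial of degree at most $3$ such that
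\[
G_h(\theta)=\eps h^2 .
\]
Since $\lambda(z)=\mathrm{Tr}(z/f'(\theta))$, Lagrange interpolation gives
\begin{equation}\label{lagrange}
G_h(s)=f(s)\,\lambda\bigl(\eps h^2/(s-\theta)\bigr).
\end{equation}

\begin{lemma}\label{det}
In a suitable basis of $\Pi_h$, the restriction of $sq_0-q_1$ has determinant $G_h(s)$. If $v\notin S_0$ and $h\in\cO_v[\theta]$ is primitive, one can take an $\cO_v$-basis of $\Pi_h\cap\cO_v[\theta]$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix of $sq_0-q_1$ and $\ell$ the vector of coefficients of $z\mapsto\lambda(\delta hz)$. Choose a basis of $\Pi_h$ which, together with a vector where this linear form equals $1$, makes a basis of determinant~$1$. By the cofactor formula, the required determinant is $\det(M)\,{}^t\ell M^{-1}\ell=N(\delta)f(s)\lambda(\delta h^2/(s-\theta))$. Now use~\eqref{lagrange}.
\end{proof}

Let $\theta_1,\dots,\theta_4\in\kb$ be the roots of $f$ and $\eps_1,\dots,\eps_4$ the corresponding images of $\eps$. Taking $h=1$ in the lemma shows that the rank $4$ form $\Phi_{\theta_i}$ has discriminant $\eps_i$.

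\subsection{The Brauer group}

The next lemma is one direction of the known description of $\Br(X)$ \cite[Th\'eor\`eme~3.37]{Wit}. We give a direct proof.

\begin{lemma}\label{brauer}
If $\Br(X)/\Br(k)=0$, then \textup{(B)} holds.
\end{lemma}

\begin{proof}
The two families of planes on the cone $\Phi_{\theta_i}=0$ cut out classes of conics $C_i,C_i'\in\Pic(X_{\kb})$. One has $C_i+C_i'=-K_X$, $C_i^2=0$, $C_i\cdot C_i'=2$, and $C_i\cdot C_l=C_i\cdot C_l'=1$ for $i\neq l$ (see~\cite{KST}). The group $\Gamma$ permutes these eight classes as it permutes the pairs $(\theta_i,\pm\sqrt{\eps_i})$.

Suppose $N_J(\eps)$ is a square, and let $x$ be the sum of the $C_i$ over the roots $\theta_i$ belonging to~$J$. An element of $\Gamma$ turns an even number of these terms into primed ones, so $x$ is invariant modulo~$2$. Over a number field, $H^1(k,\Pic(X_{\kb}))=\Br(X)/\Br(k)=0$. As $\Pic(X_{\kb})$ is torsion-free, it follows that $x=y+2y'$ with $y$ invariant.

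If $\eps_i$ is not a square in $k(\theta_i)$, some element of $\Gamma$ exchanges $C_i$ and $C_i'$, so $y\cdot(C_i'-C_i)=0$. Then $y'\cdot(C_i'-C_i)=\frac12x\cdot(C_i'-C_i)$ is $1$ if $\theta_i$ belongs to $J$, and $0$ if not. But this number is congruent to $y'\cdot K_X$ modulo $2$, whatever~$i$ is. So such roots $\theta_i$ cannot occur both inside and outside~$J$.
\end{proof}

\subsection{Choice of a quadric in the pencil}

From now on we assume the hypotheses of Theorem~\ref{thmC}, including local solubility.

For a nondegenerate form $\varphi$ of odd rank, let $\Cl(\varphi)$ be the Brauer class of its even Clifford algebra. We recall two facts \cite[Ch.~V]{Lam}. An isotropic form of rank $5$ has Witt index $2$ if and only if $\Cl(\varphi)=0$. And if $\varphi_0$ has rank $4$, then $\Cl(\varphi_0\perp\langle d\rangle)$ is the sum of $(-d,\det\varphi_0)$ and the class of the full Clifford algebra of $\varphi_0$.

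The second fact shows that $A(s)=\Cl(\Phi_s)\in\Br(k[s,1/f])$ has residue $\eps|_{L_j}$ at the closed point $f_j=0$. By Faddeev's exact sequence \cite[Theorem~1.5.2]{CTS},
\begin{equation}\label{faddeev}
A(s)=A_0+\sum_{j\in\cJ}A_j(s),\qquad A_0\in\Br(k),\qquad A_j(s)=\Cores_{L_j/k}(\eps,s-\theta).
\end{equation}
Enlarge $S_0$ so that $A_0$ vanishes at all places outside it. Let $\cN\subset k^*/k^{*2}$ be the group of classes $N_J(\eps)$, for $J\subset\cJ$.

\begin{proposition}\label{choice}
There exist $t\in k$ and a finite set $T_\infty$ of places, disjoint from $S_0$, such that:
\begin{itemize}
\item[\textup{(i)}] $t\in\cO_{S_0\cup T_\infty}$, and the $f_j(t)$ generate distinct prime ideals $\fp_j$ of this ring;
\item[\textup{(ii)}] $\Phi_t$ has Witt index $2$ over every completion of $k$;
\item[\textup{(iii)}] $v(t)=-1$ for $v\in T_\infty$, and the elements of $\cN$ that are squares at all places of $T_\infty$ are exactly $1$ and $N(\eps)$.
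\end{itemize}
\end{proposition}

\begin{proof}
We first find, for each $v\in S_0$, an element $t_v\in k_v$ with $f(t_v)\neq0$ and $A(t_v)=0$. At a complex place there is no condition; take $t_v$ large. At a real place $q_0$ is isotropic, so its signature is $(2,2)$ or $(1,3)$, and every large positive $t_v$ works. At a finite place, take $x\in X(k_v)$ on none of the sixteen lines of~$X$. The pencil induces, on the line of tangent directions at $x$, a pencil of binary quadratic forms with no common zero. Each tangent line at $x$ therefore lies on exactly one quadric of the pencil, and this quadric varies with the line. A general tangent line over $k_v$ gives~$t_v$.

Put $\xi_j=\sum_{v\in S_0}\inv_vA_j(t_v)\in\frac12\Z/\Z$. By~\eqref{faddeev} and reciprocity for $A_0$, we have $\sum_j\xi_j=0$. Also $\xi_j=0$ if $\eps$ is a square in $L_j$. So (B) gives $\sum_{j\in J}\xi_j=0$ whenever $N_J(\eps)$ is a square. In other words, $N_j(\eps)\mapsto\xi_j$ defines a character $\xi$ of $\cN$ which is trivial on $N(\eps)$.

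For $v\notin S_0$, let $\chi_v\colon\cN\to\frac12\Z/\Z$ be the quadratic residue character. By Chebotarev's theorem, each character of $\cN$ equals $\chi_v$ for infinitely many~$v$. Let $T_\infty$ consist of one place with $\chi_v=\xi$, and of two further places for each character of $\cN$ trivial on $N(\eps)$. For $v\in T_\infty$ choose $t_v$ of valuation $-1$. Then $t_v-\theta$ is $t_v$ times a square, so $\inv_vA_j(t_v)=\inv_v(N_j(\eps),t_v)=\chi_v(N_j(\eps))$. Hence $A(t_v)=0$ for $v\in T_\infty$, and
\begin{equation}\label{sumzero}
\sum_{v\in S_0\cup T_\infty}\inv_vA_j(t_v)=0\qquad\text{for all }j.
\end{equation}

Lemma~\ref{schinzel} provides $t$ satisfying (i), close to $t_v$ at the finite places of $S_0\cup T_\infty$, large at the archimedean places and positive at the real ones. Thus (iii) holds, and $A$ and the $A_j$ have the same invariants at $t$ as at $t_v$ for $v\in S_0\cup T_\infty$. At any other place $v\neq\fp_j$, the class $A_j(t)$ is the corestriction of a symbol of units, so it vanishes. By~\eqref{sumzero} and reciprocity it vanishes at $\fp_j$ too. So $A(t)$ is everywhere locally trivial. Since $X(k_v)\neq\varnothing$, the form $\Phi_t$ is isotropic over each $k_v$, and (ii) follows.
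\end{proof}

We fix such $t$ and $T_\infty$, and put $S=S_0\cup T_\infty\cup\{\fp_j:j\in\cJ\}$. Outside $S$, the element $t$ is integral and $f(t)$ is a unit.

\subsection{Swinnerton-Dyer's construction for a fixed quadric}

Let $Q\subset\P(L)$ be the surface $G_h(t)=0$. By~\eqref{lagrange} it is a smooth quadric. For $h\in Q$ write
\[
G_h(s)=(s-t)R_h(s),\qquad R_h(s)=a(s-t)^2+b(s-t)+c,\qquad \Delta=b^2-4ac .
\]
Here $a,b,c$ are quadratic forms in $h$. Put $\psi=tq_0-q_1$ and $p=h/(t-\theta)$. The condition $h\in Q$ says that $\psi(p)=0$, and $\Pi_h$ is the orthogonal of $p$ for $\psi$. Formula~\eqref{lagrange} and its derivative at $t$ give
\begin{equation}\label{ac}
a=\lambda(\eps h^2)=N(\delta)q_0(h),\qquad c=-f(t)\lambda(\eps p^2)=-f(t)N(\delta)q_0(p).
\end{equation}

Let $Q^0\subset Q$ be the open set $ac\Delta\neq0$. For $h\in Q^0$ the cubic $G_h$ is separable. By Lemma~\ref{det}, $D_h$ is then a smooth intersection of two quadrics in $\P^3$ whose pencil has determinant $G_h$. Its Jacobian is therefore $y^2=G_h(s)$ (see~\cite{AKM}). Setting $x=a(s-t)$ and rescaling $y$, we obtain the first of the two $2$-isogenous curves
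\[
E_h\colon y^2=x(x^2+bx+ac),\qquad E_h'\colon y^2=x(x^2-2bx+\Delta).
\]
As in the appendix, $\kappa$ and $\kappa'$ denote the maps ``$x$ modulo squares'' on these curves, and $I_v(h),I_v'(h)\subset k_v^*/k_v^{*2}$ denote their images over $k_v$. These groups, and the class of $a(h)$ modulo squares, are unchanged when $h$ is multiplied by a scalar.

Let $\cR$ be the set of the sixteen elements $\rho\in L\otimes\kb$ with $\rho^2=(\theta-t)/\eps$.

\begin{lemma}\label{inertia}
For $\rho,\rho'\in\cR$ there is $\sigma\in\Gamma$ with $\sigma\rho=\rho'$ which fixes $\sqrt\beta$ for every $\beta\in k^*$ of even valuation at all the $\fp_j$.
\end{lemma}

\begin{proof}
Let $\theta_i$ be a root of $f_j$. Since $f$ is separable modulo $\fp_j$ and $f_j(t)$ is a uniformiser there, some place of $\kb$ above $\fp_j$ makes $\theta_i-t$ a uniformiser of the unramified extension $k_{\fp_j}(\theta_1,\dots,\theta_4)$, and makes the other $\theta_l-t$ units. Its inertia group fixes the $\theta_l$ and the $\sqrt\beta$. It contains an element which changes the sign of the $i$th coordinate of $\rho$ and of no other. Take a product of such elements.
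\end{proof}

\begin{lemma}\label{divisors}
The divisors of $a$, $c$ and $\Delta$ on $Q$ are distinct, reduced and irreducible over $k$. The first two are smooth and geometrically irreducible.
\end{lemma}

\begin{proof}
The equation of $Q$ and the forms $a$, $c$ are proportional to $\lambda(\eps h^2(t-\theta)^{-i})$ for $i=1,0,2$. These three forms are linearly independent, and $t-\theta$ has distinct eigenvalues. So $a=0$ and $c=0$ are distinct smooth intersections of two quadrics in $\P^3$.

Over $\kb$, one has $\Delta(h)=0$ if and only if $R_h=(us+u')^2$ for some $u,u'$. As $\eps h^2=(\theta-t)R_h(\theta)$, this means that $h=\rho\cdot(u\theta+u')$ for some $\rho\in\cR$. These points form eight lines indexed by $\cR/\pm1$. The lines are distinct, because the only points of such a line where $R_h$ is constant are the multiples of~$\rho$. The divisor of $\Delta$ has degree $8$, so it is reduced. It is irreducible over $k$ by Lemma~\ref{inertia}.
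\end{proof}

\subsection{Existence of local points}

\begin{lemma}\label{everyplace}
For every place $v$ there is $h\in Q^0(k_v)$ with $D_h(k_v)\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of pairs $((z,w),h)\in X\times Q$ with $w\neq0$ and $z\in\Pi_h$. Its fibre over $(z,w)$ is the conic $\psi(p)=\psi(p,z)=0$, which is smooth because $\psi(z)=-w^2\neq0$. So $Y$ is smooth and geometrically integral of dimension~$3$. Its fibres over $Q$ have dimension at most $1$, so it dominates~$Q$. It therefore suffices to show that $Y(k_v)\neq\varnothing$.

Take $(z,w)\in X(k_v)$ with $w\neq0$. By Proposition~\ref{choice}(ii) and Witt's theorem, this vector lies in a totally isotropic plane for $\Phi_t$. That plane contains a nonzero vector $(p,0)$, and $h=(t-\theta)p$ gives the required point.
\end{proof}

The curve $D_h$ is the double cover $w^2=q_1(z)$ of the conic $C_h\colon q_0=0$ in $\P(\Pi_h)$, and this conic has determinant~$a$. Let $v\notin S_0$ and let $h$ be primitive. By Hensel's lemma, $D_h(k_v)\neq\varnothing$ as soon as the reduction of $C_h$ has a smooth $\F_v$-point where $q_1$ is a nonzero square. In particular this is so in the following situation:
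\begin{itemize}
\item[($*$)] \emph{the reduction of $C_h$ is a pair of distinct $\F_v$-lines, and $q_1$ takes a nonzero square value on one of them.}
\end{itemize}
Indeed, a binary form $x^2+dy^2$ over $\F_v$ takes nonzero square values at two or more points of $\P^1(\F_v)$, so the singular point can be avoided.

\begin{lemma}\label{local}
Let $v\notin S$, and let $h\in Q^0(k_v)$ be represented by a primitive vector. Then $D_h(k_v)\neq\varnothing$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $v(a)=0$ and $v(\Delta)\leq1$;
\item[\textup{(ii)}] $v(a)=1$, $v(c)=0$ and $C_h(k_v)\neq\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
Modulo $v$ the form $\psi$ is nondegenerate, so its restriction to $\Pi_h$ has rank $2$ and radical spanned by~$p$.

(i) The reduction of $C_h$ is isomorphic to $\P^1$, and $q_1$ restricts to a binary quartic on it. By the choice of $S_0$, we are done unless this quartic is a square over $\overline{\F}_v$. In that case $s_0q_0-q_1$ has rank at most $1$ on the reduction of $\Pi_h$ for some $s_0\in\overline{\F}_v$, and $s_0\not\equiv t$. Then $s_0$ is a multiple root of $G_h$ modulo $v$, hence a double root of $R_h$. So $s_0$ is the reduction of $s_1=t-b/2a$, and $b$ is a unit. The determinant $G_h(s_1)=b\Delta/8a^2$ has valuation at least $2$, since its matrix has corank at least $2$ modulo~$v$. This contradicts $v(\Delta)\leq1$.

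(ii) The conic has determinant of valuation $1$ and has a $k_v$-point, so it reduces to a pair of distinct $\F_v$-lines. By~\eqref{ac}, neither line contains~$p$. On each of them $q_1=-\psi$ is therefore nondegenerate, and so represents~$1$. Thus ($*$) holds.
\end{proof}

The next lemma serves only when $f$ is reducible.

\begin{lemma}\label{pole}
For $v\in T_\infty$ there is $h\in Q^0(k_v)$ such that $D_h(k_v)\neq\varnothing$, $I_v(h)=1$, and $a(\theta-t)$ is a square in $L\otimes k_v$.
\end{lemma}

\begin{proof}
The equation $t^{-3}G_h(t)=0$ of $Q$ is integral and reduces to the smooth quadric $q_0(h)=0$. Take $(z,w)\in X(\F_v)$ with $w\neq0$, and lift $z$ to $h\in Q^0(k_v)$. The reduction of $C_h$ is the section of $q_0=0$ by its tangent plane at~$z$. As $\det q_0=N(\delta)$ is a square at $v$, it is a pair of $\F_v$-lines through~$z$. Since $q_1(z)=w^2$, condition ($*$) holds.

Write $G_h=(1-s/t)g$. Then $g=-tR_h$ lies in $\cO_v[s]$ and is congruent to $G_h$ modulo~$v$. Its leading coefficient $-ta$ is congruent to $\lambda(\theta\eps h^2)=N(\delta)q_1(h)$, so it is the square of a unit. Hence $a(\theta-t)=-ta(1-\theta/t)$ is a square. At a point of $y^2=G_h(s)$ with $y\neq0$, the value of $\kappa$ is the class of $a(s-t)$, which equals that of $1-s/t$ and that of $g(s)$. The former is a square if $v(s)\geq0$, and the latter if $v(s)<0$. Such points are dense, so $I_v(h)=1$.
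\end{proof}

\subsection{Selmer groups in the family}

By Lemma~\ref{everyplace} and the Hasse--Minkowski theorem, $Q$ has a rational point, and so satisfies weak approximation. Fix $h_\infty\in Q^0(k)$ such that $D_{h_\infty}$ has points at all archimedean places. Choose linear coordinates in which $Q$ is $x_0x_3=\nu(x_1,x_2)$, with $h_\infty=(0,0,0,1)$ and $\nu(1,0)\neq0$. Put
\[
h(x,y)=(1,x,y,\nu(x,y)).
\]
By Lemma~\ref{divisors}, $a$, $c$ and $\Delta$ become irreducible, pairwise coprime polynomials in $k[x,y]$. As they do not vanish at $h_\infty$, their degrees in $x$ are $4$, $4$ and $8$, with constant leading coefficients. Enlarge $S$ so that these coordinates come from a basis of $\cO_S[\theta]$, so that $\nu$ and the three polynomials have coefficients in $\cO_S$, and so that the three leading coefficients lie in $\cO_S^*$.

A \emph{datum} is a finite set $T\supset S$ of places, together with points $h_v\in Q^0(k_v)$ for $v\in T$ such that $D_{h_v}(k_v)\neq\varnothing$. We require that $h_v=h_\infty$ for archimedean $v$, and that $h_v$ be as in Lemma~\ref{pole} for $v\in T_\infty$. Data exist by Lemma~\ref{everyplace}. Writing $a_v=a(h_v)$, we attach to a datum the finite groups
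\begin{align*}
\fS&=\{(\beta,e)\in U_T\times\Z/2 : \beta a_v^e\in I_v(h_v)\text{ for all }v\in T\},\\
\fS'&=\Bigl\{\alpha\in U_T : \alpha\in I_v'(h_v)\text{ for all }v\in T,\ \text{and }\prod_{v\in T}(\alpha,a_v)_v=1\Bigr\}.
\end{align*}
They will bound the two Selmer groups of a suitable fibre.

For $J\subset\cJ$, put $\mu_J=(N_J(\eps(\theta-t)),\dim L_J)\in U_T\times\Z/2$. These elements form a subgroup. If we let $(\beta,e)$ take the value $\beta a(h)^e$ at $h$, then
\[
\mu_J(h)=N_J\bigl(a(h)\,\eps\,(\theta-t)\bigr).
\]

\begin{lemma}\label{auxiliary}
Let $T\supset S$ be finite. In both statements below, $h_v\in Q^0(k_v)$ is represented by a primitive vector.
\begin{itemize}
\item[\textup{(i)}] Let $\alpha\in U_T$ be nontrivial. There are $v\notin T$ and $h_v$ such that $v(c)=1$, $v(a\Delta)=0$, and $\alpha$ is not a square in $k_v$.
\item[\textup{(ii)}] Let $(\beta,e)\in U_T\times\Z/2$ be different from all the $\mu_J$. There are $v\notin T$ and $h_v$ such that $v(\Delta)=1$, $v(ac)=0$, and $\beta a^e$ is not a square in $k_v$.
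\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $v$ of large norm at which $\alpha$ is not a square. By Lemma~\ref{divisors} and the Weil bound, the curve $c=0$ on $Q$ has a smooth $\F_v$-point with $a\Delta\neq0$. Lift it to a point of $Q$ with $v(c)=1$.

(ii) At the point we shall construct, $a\eps(\theta-t)$ will be a square in $L\otimes k_v$, so all the $\mu_J(h_v)$ will be squares. We may therefore multiply $(\beta,e)$ by some $\mu_J$. By Proposition~\ref{choice}(i), this lets us assume that $\beta$ has even valuation at every $\fp_j$. We still have $(\beta,e)\neq(1,0)$.

Fix $\rho\in\cR$. There is $\sigma\in\Gamma$ with
\[
\sigma\rho=\eta\rho,\qquad \sigma\sqrt\beta=\eta'\sqrt\beta,\qquad \eta,\eta'\in\{\pm1\},\qquad \eta'\eta^e=-1 .
\]
Indeed, if $\beta\neq1$, take any element moving $\sqrt\beta$ and correct it by Lemma~\ref{inertia} so that it fixes~$\rho$. If $\beta=1$, then $e=1$, and Lemma~\ref{inertia} gives $\sigma$ with $\sigma\rho=-\rho$.

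Choose $v\notin T$ with Frobenius $\sigma$ in a finite Galois extension over which $\rho$ and $\sqrt\beta$ are defined. Let $\gamma\in\cO_v^*$ have quadratic character $\eta$. Then $\sqrt\gamma\,\rho$ is fixed by Frobenius, so $\gamma(\theta-t)/\eps$ is a square in $\cO_v[\theta]^*$. Take a uniformiser $\pi$ and $r\in\cO_v$ with $(r-t)f(r)\in\cO_v^*$, and put
\[
R(s)=\gamma\bigl((s-r)^2-\pi\bigr).
\]
By Hensel's lemma, $(\theta-t)R(\theta)/\eps=h_v^2$ for some $h_v\in\cO_v[\theta]^*$. This means that $h_v\in Q$ and $R_{h_v}=R$. So $a=\gamma$, $c=R(t)$ is a unit, and $\Delta=4\gamma^2\pi$. Finally, $a\eps(\theta-t)$ is a square, and $\beta a^e$ has quadratic character $\eta'\eta^e=-1$.
\end{proof}

\begin{proposition}\label{minimal}
There is a datum for which $\fS'=1$ and every element of $\fS$ is some $\mu_J$.
\end{proposition}

\begin{proof}
Take a datum with $|\fS|+|\fS'|$ minimal. Adding a place and a point from Lemma~\ref{auxiliary} gives a new datum, by Lemma~\ref{local}(i). Denote this place by $u$, and the new groups by $\fS_+$ and~$\fS_+'$. Note that $a_u$ is a unit. We use Lemma~\ref{isogeny}(i) and (ii) throughout.

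Suppose that $\alpha_0\in\fS'$ is nontrivial, and take $u$ from Lemma~\ref{auxiliary}(i) applied to $\alpha_0$. Then $I_u'(h_u)=1$. So every element of $\fS_+'$ is a square at $u$, and $\fS_+'\subset\fS'\setminus\{\alpha_0\}$. Now let $(\beta,e)\in\fS_+$. Reciprocity, the definition of $\fS'$ and the orthogonality of $I_v$ and $I_v'$ give in turn
\[
(\alpha_0,\beta)_u=\prod_{v\in T}(\alpha_0,\beta)_v=\prod_{v\in T}(\alpha_0,\beta a_v^e)_v=1 .
\]
As $\alpha_0$ is a nonsquare unit class at $u$, the valuation of $\beta$ at $u$ is even. Hence $\fS_+\subset\fS$, which contradicts minimality.

Suppose that $(\beta_0,e_0)\in\fS$ is not one of the $\mu_J$, and take $u$ from Lemma~\ref{auxiliary}(ii). Then $I_u(h_u)=1$. So $\beta a_u^e$ is a square at $u$ for every $(\beta,e)\in\fS_+$, and $\fS_+\subset\fS\setminus\{(\beta_0,e_0)\}$. Now let $\alpha\in\fS_+'$. Reciprocity and the definition of $\fS_+'$ give the first equality below, and orthogonality gives the second:
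\[
1=\prod_{v\in T\cup\{u\}}(\alpha,\beta_0a_v^{e_0})_v=(\alpha,\beta_0a_u^{e_0})_u .
\]
So $\alpha$ has even valuation at $u$, whence $(\alpha,a_u)_u=1$ and $\alpha\in\fS'$. Thus $\fS_+'\subset\fS'$, which again contradicts minimality.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix a datum as in Proposition~\ref{minimal}. The local solubility of $D_h$, the class of $a(h)$ and the groups $I_v(h)$, $I_v'(h)$ do not change when $h$ moves slightly away from $h_v$ (Lemma~\ref{isogeny}(iii)). For each finite $v\in T$, choose $(x_v,y_v)\in k_v^2$ with $h(x_v,y_v)$ close to $h_v$. By Hilbert's theorem there is $y_0\in\cO_T$, close to the $y_v$, such that $a$, $c$ and $\Delta$ remain irreducible and pairwise coprime in $k[x]$ when $y=y_0$. Their product has degree $16$ and unit leading coefficient, so it takes a unit value on $\cO_v$ for each $v\notin T$.

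Lemma~\ref{schinzel} now gives $x_0\in\cO_T$, close to the $x_v$ and large at the archimedean places, such that at $h=h(x_0,y_0)$ the elements $a$, $c$, $\Delta$ generate distinct prime ideals $\fp_a$, $\fp_c$, $\fp_\Delta$ of $\cO_T$. The vector $h$ is primitive outside $T$. The point it defines is close to $h_v$ for all $v\in T$, because $h(x,y_0)$ tends to $h_\infty$ in $\P(L)$ as $x\to\infty$.

\emph{Local points.} The curve $D_h$ has points at the places of $T$. By Lemma~\ref{local}(i), it has points at all other places except possibly $\fp_a$. The conic $C_h$ then has points at all places but one, hence also at $\fp_a$ by reciprocity. By Lemma~\ref{local}(ii), $D_h$ has a point at $\fp_a$. So $D_h$ defines a class in $\Sha(E_h)$, which is killed by $4$ because $D_h$ has degree~$4$.

\emph{The group $\Sel'$.} Let $\alpha\in\Sel'$, in the notation of the appendix. By Lemma~\ref{isogeny}(ii), it has even valuation outside $T\cup\{\fp_\Delta\}$ and is a square at $\fp_a$. After multiplication by $\Delta=\kappa'(0,0)$ if necessary, it lies in $U_T$. Then $(\alpha,a)_v=1$ for all $v\notin T$, so $\alpha\in\fS'=1$ by reciprocity. Hence $\Sel'=\kappa'(E_h'(k))$.

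\emph{The group $\Sel$.} An element of $\Sel$ has even valuation outside $T\cup\{\fp_a,\fp_c\}$. After multiplication by $ac=\kappa(0,0)$ if necessary, it equals $\beta a^e$ with $\beta\in U_T$. Then $(\beta,e)\in\fS$, so $(\beta,e)=\mu_J$ for some~$J$. We claim that $\mu_J(h)$ is congruent to $1$ or to $\mu_{\cJ}(h)$ modulo $\kappa(E_h(k))$. This is obvious if $f$ is irreducible.

In general, Lemma~\ref{pole} and the condition $\mu_J\in\fS$ show that $N_J(\eps)$ is a square at each place of $T_\infty$. By Proposition~\ref{choice}(iii), one of $N_J(\eps)$ and $N_{\cJ\setminus J}(\eps)$ is a square. By (B), $\eps$ is a square in $L_J$ or in $L_{\cJ\setminus J}$. Now if $\eps$ is a square in $L_j$, the identity $G_h(\theta)=\eps h^2$ gives a point of $E_h(L_j)$ with $s=\theta$. The image of its trace under $\kappa$ is $N_j(a(\theta-t))$, which is the class of $\mu_{\{j\}}(h)$. So one of $\mu_J(h)$ and $\mu_{\cJ\setminus J}(h)$ lies in $\kappa(E_h(k))$, and the claim follows.

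Thus $\kappa(E_h(k))$ has index at most $2$ in $\Sel$. By Lemma~\ref{isogeny}(iv), the $2$-primary part of $\Sha(E_h)$ vanishes. So $D_h$, and with it $X$, has a rational point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Condition (B) holds in case (i) by Lemma~\ref{brauer}, and in case (ii) because $f$ is irreducible. So Theorem~\ref{thmC} applies. In case (iii), let $K$ be the field of definition of one singular quadric. It has degree $5$, and $X_K$ falls under case (ii). By the theorems of Amer--Brumer~\cite{Bru} and Springer, an intersection of two quadrics with a point over an extension of odd degree has a rational point.
\end{proof}

\section{Intersections of two quadrics in $\P^n$ for $n\geq5$}\label{secpn}

\subsection{A monodromy lemma}

Let $X\subset\P^5_k$ be a smooth intersection of two quadrics $q=q'=0$, with $q$ nondegenerate, and put $\Psi_s=sq-q'$. For a general point $y\in\P^5$, let $t(y)=q'(y)/q(y)$, and let $H_y$ be the hyperplane tangent at $y$ to the quadric $\Psi_{t(y)}=0$. The polynomial $\det(\Psi_s|_{H_y})$ vanishes at $s=t(y)$.

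\begin{lemma}\label{monodromy}
At the generic point $y$ of $\P^5$, this polynomial is separable of degree $5$, and its quotient by $s-t(y)$ is irreducible over $\kb(\P^5)$.
\end{lemma}

\begin{proof}
Over $\kb$ we may write $\Psi_s=\sum_{i=0}^5(s-\tau_i)x_i^2$ with distinct $\tau_i$. Up to a scalar, the determinant on the hyperplane $\sum u_ix_i=0$ is
\[
g_u(s)=\sum_iu_i^2\prod_{l\neq i}(s-\tau_l).
\]
Every polynomial of degree at most $5$ has this form. So the generic $g_u$ is separable of degree $5$, and no $\tau_i$ is a root of it. For distinct $t,t'$ outside $\{\tau_0,\dots,\tau_5\}$, the ratios $(t-\tau_i)/(t'-\tau_i)$ are distinct. The equations $g_u(t)=g_u(t')=0$ therefore define a smooth intersection of two quadrics in $\P^5$, which is irreducible. Hence the variety of such triples $(t,t',u)$ is irreducible, and the Galois group of the generic $g_u$ is $2$-transitive. Finally, the formulas $t=t(y)$, $u_i=(t-\tau_i)y_i$ identify $\P^5$ birationally with the variety of pairs $(t,u)$ such that $g_u(t)=0$.
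\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Let $X\subset\P^n_k$, $n\geq5$, be a smooth intersection of two quadrics $q=q'=0$ with points everywhere locally.

We first find a finite set $S$ of places outside which every hyperplane section of $X$ has local points. Let $v$ be an odd place of good reduction. Over $\overline{\F}_v$, consider the morphism from $X\times\P^1$ to the dual projective space which sends $(x,[r:r'])$ to $rq(x,\cdot)+r'q'(x,\cdot)$. It is defined by sections of the ample bundle $\cO(1,1)$, so it is finite. Thus each hyperplane is tangent to $X$ at only finitely many points. Each hyperplane section is then a complete intersection of dimension at least $2$ with finite singular locus. It is connected and normal, hence integral. By the Lang--Weil estimates, which are uniform in the hyperplane, every section defined over $\F_v$ has a smooth $\F_v$-point once $|\F_v|$ is large. Hensel's lemma gives the set~$S$.

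Let $n=5$. The variety of pairs $(x,y)\in X\times\P^5$ with $q(x,y)=q'(x,y)=0$ is a $\P^3$-bundle over $X$, so its $k_v$-points are Zariski dense. It surjects onto $\P^5$, since $X$ meets every linear subspace of codimension~$2$. For such a pair, $x$ lies on $H_y$. So for each $v\in S$ there is $y_v\in\P^5(k_v)$ such that $X\cap H_{y_v}$ is smooth and has a $k_v$-point, and nearby points have the same property. By Lemma~\ref{monodromy} and Hilbert's theorem, there is $y\in\P^5(k)$, close to the $y_v$, such that $\det(\Psi_s|_{H_y})$ is the product of a linear factor and an irreducible quartic. Then $X\cap H_y$ is an everywhere locally soluble del Pezzo surface as in Section~\ref{secdp}, with $f$ irreducible. It has a rational point by Theorem~\ref{thmC}.

Let $n\geq6$. For each $v\in S$, choose a hyperplane over $k_v$ which meets $X$ transversally at a $k_v$-point. A general rational hyperplane close to these cuts out a smooth, everywhere locally soluble intersection of two quadrics in $\P^{n-1}_k$. We conclude by induction on~$n$. \qed

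\begin{remark}
This proof applies $(\Sha_k)$ to a single curve $E_h$, for which $|\Sel|\leq4$ and $|\Sel'|\leq2$. Its $2^\infty$-Selmer group therefore has corank at most~$1$. For $k=\Q$, the finiteness of $\Sha$ for such curves has been announced in~\cite{OA}. Granting that announcement, which we have not used, Theorem~\ref{thmA} over $\Q$ depends on (H) alone. Other consequences of this kind are given in~\cite{CTS26}.
\end{remark}

\appendix
\section{Appendix}

The first lemma is Serre's extension of (H) to number fields \cite[\S4]{CSD}. We recall the argument, since we need to control signs at the real places.

\begin{lemma}\label{schinzel}
Assume \textup{(H)}. Let $T$ be a finite set of places containing the archimedean ones. Let $P_1,\dots,P_r\in\cO_T[s]$ be irreducible and pairwise coprime in $k[s]$, and suppose that their product takes a unit value on $\cO_v$ for each $v\notin T$. Let $t_v\in k_v$ be given for the finite places $v\in T$. Then there is $t\in\cO_T$, arbitrarily close to the $t_v$, arbitrarily large at the archimedean places and positive at the real ones, such that the $P_i(t)$ generate distinct prime ideals of $\cO_T$.
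\end{lemma}

\begin{proof}
We may enlarge $T$, choosing at each new place an integral $t_v$ where the $P_i$ are units. So assume that the finite places of $T$ are those above a finite set $\mathscr{P}$ of primes containing all primes up to $[k:\Q]\sum\deg P_i$. Assume also that the leading coefficients and pairwise resultants of the $P_i$ lie in $\cO_T^*$.

Choose $t_0\in\cO_T$ close to the $t_v$ such that, for each root $\alpha$ of a $P_i$, the difference $\alpha-t_0$ is nonzero and generates $k(\alpha)$ over~$\Q$. This is possible because only finitely many proper affine $\Q$-subspaces of $k$ are excluded, while the approximation conditions hold on a translate of a lattice. Let $M$ be a high power of the product of the primes in $\mathscr{P}$. The polynomial $N_{k/\Q}P_i(t_0+Mm)\in\Q[m]$ is irreducible. Dividing it by the $\mathscr{P}$-part of its constant term and adjusting the sign, we obtain $p_i\in\Z[m]$ with positive leading coefficient. Modulo a prime in $\mathscr{P}$, each $p_i$ is a nonzero constant. Modulo any other prime, $\prod p_i$ is nonzero and has degree smaller than that prime.

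By (H), there are arbitrarily large $m$ with all the $p_i(m)$ prime. For $t=t_0+Mm$, the ideal $P_i(t)\cO_T$ has norm $p_i(m)$, so it is prime. These ideals are distinct because the resultants are units.
\end{proof}

Now let $a,b,c$ be elements of a field $F$ of characteristic $0$, with $\Delta=b^2-4ac$ and $ac\Delta\neq0$. The curves
\[
E\colon y^2=x(x^2+bx+ac),\qquad E'\colon y^2=x(x^2-2bx+\Delta)
\]
are related by dual $2$-isogenies $\phi\colon E\to E'$ and $\phi'\colon E'\to E$. We recall the following from \cite[X.4]{Sil}. The connecting homomorphisms $\kappa\colon E(F)\to F^*/F^{*2}$ and $\kappa'\colon E'(F)\to F^*/F^{*2}$ send a point with $x\neq0$ to the class of $x$, and send $(0,0)$ to $ac$ and $\Delta$ respectively. Being connecting maps, they take traces to norms. For $F=k_v$ they are continuous, and we call their images $I_v$ and $I_v'$. For $F=k$, let $\Sel$ and $\Sel'$ be the groups of classes in $k^*/k^{*2}$ lying, for all $v$, in $I_v$ and in $I_v'$ respectively. Then
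\[
\Sel/\kappa(E(k))\simeq\Sha(E')[\phi'],\qquad \Sel'/\kappa'(E'(k))\simeq\Sha(E)[\phi].
\]

\begin{lemma}\label{isogeny}
\begin{itemize}
\item[\textup{(i)}] The groups $I_v$ and $I_v'$ are orthogonal for the Hilbert symbol.
\item[\textup{(ii)}] Let $v$ be finite and odd, and $a,b,c\in\cO_v$. If $v(ac)=0$, then $I_v$ consists of unit classes; if moreover $v(\Delta)=1$, then $I_v=1$. The same holds for $I_v'$ with $ac$ and $\Delta$ exchanged.
\item[\textup{(iii)}] The groups $I_v$ and $I_v'$ are locally constant functions of $(a,b,c)$.
\item[\textup{(iv)}] Let $F=k$ and assume $(\Sha_k)$. If $\Sel'=\kappa'(E'(k))$ and $[\Sel:\kappa(E(k))]\leq2$, then the $2$-primary part of $\Sha(E)$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By continuity it suffices to take points $(x,y)\in E(k_v)$ and $(x',y')\in E'(k_v)$ with $xx'\neq0$. They satisfy
\[
(x'-b-2x)^2-x(2y/x)^2-x'(y'/x')^2+4xx'=0 .
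\]
So $\langle1,-x,-x',xx'\rangle$ is isotropic, and $(x,x')_v=1$.

(ii) If $v(ac)=0$ and $v(x)\neq0$, then $x^2+bx+ac$ has even valuation, and hence so does~$x$. A unit class orthogonal to $\Delta\in I_v'$ is trivial when $v(\Delta)=1$. The argument for $I_v'$ is the same.

(iii) A class $d$ lies in $I_v$ if and only if the smooth projective curve with affine equation $dy^2=d^2u^4+bdu^2+ac$ has a $k_v$-point. These curves form a smooth proper family, so the condition is open and closed in $(a,b,c)$. There are finitely many classes $d$. The same applies to $I_v'$.

(iv) The exact sequence $0\to\Sha(E)[\phi]\to\Sha(E)[2]\to\Sha(E')[\phi']$ gives $|\Sha(E)[2]|\leq2$. By Cassels' theorem~\cite{Cas}, the $2$-primary part of $\Sha(E)$, being finite, carries a nondegenerate alternating pairing. So $\Sha(E)[2]$ has even dimension over $\F_2$, and it must be zero.
\end{proof}

\end{document}
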